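\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\KL}[2]{D\bigl(#1\,\big\|\,#2\bigr)}

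\allowdisplaybreaks[4]

\begin{document}

\title[Noisy shift recovery]{The optimal trade-off between queries and sketch size for noisy shift recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
One party holds a random string of length $n$ and another holds a cyclically shifted copy. Each reads $d$ symbols, adaptively, and writes a sketch of $s$ bits. The shift is to be recovered from the two sketches. Without noise, about $\sqrt n$ queries and $\log n$ bits are known to suffice simultaneously. We show that at any fixed rate of random noise the optimal number of queries is $\sqrt n+n/s$, up to logarithmic factors. In particular, sketches of polylogarithmic size require nearly linearly many queries. The main tool is a version of Shearer's entropy inequality for adaptive decision trees with noisy input, which assumes only that each coordinate is rarely read on average. As applications, we obtain nearly linear query lower bounds for short edit distance sketches, and we show that under noise the location of a sliding block maximum is an optimal hash for shifts, up to a constant factor, in every dimension.
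\end{abstract}

\maketitle

\section{Introduction}

Aligning two long signals that differ by an unknown shift is a basic step in synchronization, motion estimation and sequence comparison. There are two ways to make this step cheap. A sublinear algorithm reads only a small part of each signal. A sketching algorithm compresses each signal separately and finds the shift from the two summaries.

Both have been studied in the presence of errors. \citet{AHIK13} find the shift between a random string of length $n$ and a copy with a constant rate of noise in sublinear time. A birthday argument shows that $\Omega(\sqrt n)$ symbols must be read; see also \citet{Bat03}. Sketches for cyclic shifts were constructed by \citet{CM11}, and sketches that tolerate mismatches by \citet{AGMP13} and \citet{Gol20}. \citet{SK21} consider random strings with noise. These sketches are computed from the whole input.

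For exact copies, both savings are available at once. Building on the protocol of \citet{DKK20}, \citet{Boy22} construct locality-preserving hash functions for shifts that read $\sqrt n\,(\log n)^{O(1)}$ symbols and return an element of $\Z_n$. The difference between the two hash values is the shift, with high probability. Each party follows a walk whose steps are determined by the symbols it reads, so that the two walks stay together once they have met. A single wrong symbol can separate them again. These results leave open whether a polynomial saving in queries is compatible with short sketches when a constant fraction of the symbols is corrupted.

The obstacle to a lower bound is adaptivity. For queries fixed in advance, Shearer's inequality \citep{CGFS86,GLSS15} shows that $d$ queries and $s$ bits require $ds$ to be at least of order $n$. \citet{DKM25} develop this approach for non-adaptive algorithms with preprocessing. For adaptive queries, the known methods give bounds of the form $d^2s\gtrsim n$, as in \citet{CK18}, and without noise such bounds are attained. To our knowledge, no lower bound beyond the birthday bound $d\gtrsim\sqrt n$ was known for adaptive sketches of noisy random strings.

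We determine the trade-off up to logarithmic factors. If each symbol is resampled with probability $\varepsilon$, then recovering the shift with constant probability requires
\[
  d\,s\gtrsim \varepsilon^3\, n/(\log n)^4 .
\]
This holds even if the first sketch is an arbitrary function of the whole first string and the second party sees that sketch before choosing its queries. A non-adaptive scheme based on overlapping blocks matches the bound, up to logarithmic factors, for fixed $\varepsilon$ and all $d$ down to the birthday bound. The polynomial gain from adaptivity thus disappears at every fixed noise rate.

The lower bound comes from a general entropy inequality for decision trees. Its proof has two parts. First, we show that a coordinate which is rarely read on average remains rarely read given the string before the noise, outside an event of very small probability. This part starts from the restriction argument of \citet{SS10} and turns it from a variance bound into a tail bound. Second, a sequential coupling in the manner of \citet{Mar96} allows us to use this tail bound, which holds under the uniform distribution, after conditioning on an arbitrary sketch.

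Section~\ref{sec:main} contains the model, the trade-off and the entropy inequality. Section~\ref{sec:appl} treats edit distance and hashing. All results are proved in Section~\ref{sec:proofs}, apart from a calculation on a single coordinate, which is done in Appendix~\ref{app:coupling}.

\section{Recovering a shift from short sketches}
\label{sec:main}

\subsection{The model}

Let $\Sigma$ be an alphabet with $q\ge2$ letters, let $I$ be an index set with $n\ge2$ elements, and let $\mu$ be the uniform distribution on $\Sigma^I$. For $\varepsilon\in(0,1)$, the Markov kernel $K_\varepsilon$ replaces each coordinate, independently with probability $\varepsilon$, by a fresh uniform letter. Logarithms are natural, and $D(\,\cdot\,\|\,\cdot\,)$ is the Kullback--Leibler divergence. If $I$ is an abelian group, the shift by $v\in I$ is given by $(\sigma_vx)_i=x_{i+v}$. The main examples are $I=\Z_n$ and the discrete tori of higher dimension.

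\begin{condition}[Noisy shift]\label{cond:model}
The set $I$ is an abelian group. The string $X$ has law $\mu$ and, given $X$, the string $X'$ has law $K_\varepsilon(X,\cdot)$. The shift $V$ is independent of $(X,X')$ and uniform on a set $\Vc\subset I$ with $N$ elements. The second string is $Y=\sigma_VX'$.
\end{condition}

Let $d\ge1$ and $s\ge0$. In a \emph{$(d,s)$-sketching scheme}, one party reads at most $d$ symbols of $X$ and another reads at most $d$ symbols of $Y$. The position of each query may depend on the answers to that party's earlier queries. Each party writes a sketch with at most $2^s$ possible values, and the output is a function of the two sketches.

We prove the lower bound for a larger class. In a \emph{one-way $(d,s)$-scheme}, a sender computes an arbitrary function $U$ of $X$ with at most $2^s$ values. A receiver is given $U$, reads at most $d$ symbols of $Y$ adaptively, and produces the output. Every sketching scheme gives a one-way scheme with the same parameters. In both classes, computation is free and all participants may share randomness that is independent of the inputs.

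\subsection{The trade-off}

Throughout, $C_0=3\cdot10^4$. We have not tried to optimize this constant.

\begin{theorem}[Lower bound]\label{theo:lower}
Assume Condition~\ref{cond:model} and put
\[
  \Delta=\frac{C_0(\log n)^4}{\varepsilon^3}\cdot\frac{d\,(s+1)}{N}.
\]
Every one-way $(d,s)$-scheme has the following properties.
\begin{enumerate}
\item[(i)] Its output equals $V$ with probability at most $2/N+2\Delta$.
\item[(ii)] If $Y$ is replaced by a uniform string independent of $X$, then the law of its output changes by at most $\sqrt{\Delta/2}$ in total variation.
\end{enumerate}
\end{theorem}

The bound does not depend on the size of the alphabet or on the structure of the group. By part~(ii), it also applies to the task of deciding whether the two strings are related at all.

\begin{theorem}[Upper bound]\label{theo:upper}
For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ with the following property. Assume Condition~\ref{cond:model} with $I=\Vc=\Z_n$, and let $n\ge C_\varepsilon$ and $s\ge C_\varepsilon(\log n)^4$. Then there is a non-adaptive $(d,s)$-sketching scheme with
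\[
  d\le C_\varepsilon\bigl\{\sqrt{n\log n}+n(\log n)^4/s\bigr\}
\]
whose output equals $V$ with probability at least $1-1/n$.
\end{theorem}

Let $d_\varepsilon(n,s)$ be the least $d$ for which some $(d,s)$-sketching scheme recovers a uniform shift in $\Z_n$ with probability at least $2/3$.

\begin{corollary}\label{cor:tradeoff}
There is a constant $c_\varepsilon>0$ such that, for $n$ and $s$ as in Theorem~\ref{theo:upper},
\[
  c_\varepsilon\Bigl\{\sqrt n+\frac{n}{s(\log n)^4}\Bigr\}
  \le d_\varepsilon(n,s)\le
  C_\varepsilon\Bigl\{\sqrt{n\log n}+\frac{n(\log n)^4}{s}\Bigr\}.
\]
In particular, $d_\varepsilon(n,n^\beta)=n^{\max(1/2,\,1-\beta)+o(1)}$ for all fixed $\varepsilon\in(0,1)$ and $\beta>0$.
\end{corollary}

For sketches of polylogarithmic size, the query exponent is $1$ with noise and $1/2$ without. The lower bound keeps the exponent $1$ for every vanishing noise rate $\varepsilon=n^{-o(1)}$. Some polynomial dependence on $\varepsilon$ is unavoidable, since a scheme for exact copies still works when $\varepsilon=o(1/d)$. We do not claim that the powers of $\varepsilon$ and of $\log n$ are the best possible.

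Additive Gaussian noise, the other model of \citet{AHIK13}, is covered as well. Let $\Sigma=\{-1,1\}$, $I=\Vc=\Z_n$ and $Y_i=X_{i+V}+\gamma\xi_i$, with independent standard normal $\xi_i$ and fixed $\gamma>0$. The moduli $|Y_i|$ are independent of $(X,V)$. Given the moduli, the signs are flipped independently with probabilities $1/\{1+\exp(2|Y_i|/\gamma^2)\}$. With probability at least $1-2/n$ we have $\max_i|\xi_i|\le2\sqrt{\log n}$, and then all flip probabilities lie in $[\varepsilon/2,1/2]$ for some $\varepsilon=\exp\{-O(\sqrt{\log n})\}$. A receiver in Condition~\ref{cond:model} can draw the moduli and add the missing flips by itself. Recovery with constant probability therefore requires $d(s+1)\ge n^{1-o(1)}$.

\subsection{An entropy inequality for adaptive queries}

In this subsection, $I$ need not be a group. A decision tree $T$ reads distinct coordinates of $y\in\Sigma^I$ one at a time. The answers obtained so far determine which coordinate is read next, and when to stop. Let $Q_T(y)$ be the set of coordinates read. The \emph{transcript} $T(y)$ is the list of these coordinates and their values. If $y$ has law $\lambda$, we write $\lambda^T$ for the law of $T(y)$. Random trees are always independent of their input, and $\Exp_T$ is the expectation over the tree.

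\begin{condition}[Revealment]\label{cond:rev}
The random decision tree $T$ and the number $\delta\ge1/n$ satisfy
\[
  \Exp_T\,\mu\{y:i\in Q_T(y)\}\le\delta\qquad\text{for all }i\in I.
\]
\end{condition}

\begin{theorem}[Entropy inequality]\label{theo:entropy}
Under Condition~\ref{cond:rev}, for every probability measure $\nu$ on $\Sigma^I$ and every $\varepsilon\in(0,1)$,
\[
  \Exp_T\KL{\mu^T}{(\nu K_\varepsilon)^T}
  \le\frac{C_0(\log n)^4}{\varepsilon^3}\,\delta\,\bigl\{D(\nu\,\|\,\mu)+1\bigr\}.
\]
\end{theorem}

For non-adaptive trees, Shearer's inequality gives $\Exp_TD(\nu^T\|\mu^T)\le\delta D(\nu\|\mu)$ without any noise. For adaptive trees there is no comparable noiseless bound, even in total variation, as the hash functions of \citet{Boy22} show. Note that Condition~\ref{cond:rev} is an average over uniform inputs. It allows a coordinate, depending on the input, that is read by nearly every realization of the tree.

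\citet{SS10} bound the variance of $K_\varepsilon f$ when $f$ is computed by a tree of small revealment. Theorem~\ref{theo:entropy} gives a sub-Gaussian tail.

\begin{corollary}\label{cor:conc}
Suppose that $f:\Sigma^I\to[0,1]$ is computed by a random tree satisfying Condition~\ref{cond:rev}. Then, for $z>0$,
\[
  \mu\{K_\varepsilon f\ge\mu f+z\}\le\exp\Bigl\{1-\frac{2\varepsilon^3z^2}{C_0\,\delta(\log n)^4}\Bigr\},
\]
where $\mu f$ is the mean of $f$ under $\mu$.
\end{corollary}

\section{Applications to edit distance and hashing}
\label{sec:appl}

\subsection{Edit distance}

Let $\ed(x,y)$ be the least number of insertions, deletions and substitutions that turn $x$ into $y$.

\begin{corollary}\label{cor:edit}
Let $n\ge100$ and $A\ge1$. Suppose that a one-way $(d,s)$-scheme for $x,y\in\{0,1\}^n$ accepts with probability at least $2/3$ whenever $\ed(x,y)\le n/(100A)$, and with probability at most $1/3$ whenever $\ed(x,y)>n/100$. Then, for a universal constant $c>0$,
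\[
  d\,(s+1)\ge\frac{c\,n}{(A\log n)^4}.
\]
\end{corollary}

Sketches of size $n^{o(1)}$ with approximation factor $n^{o(1)}$ therefore need $n^{1-o(1)}$ queries. For comparison, take $A=n^\beta$ with fixed $\beta\in(0,1/8)$. Sketches of constant size exist if the whole input is read \citep{OR07}. If the sketch size is unrestricted, then $n^{1/2+o(1)}$ non-adaptive queries suffice \citep{GKKS22}. By Corollary~\ref{cor:edit}, no scheme has both properties.

\subsection{Hashing by sliding block maxima}

A hash for shifts, in the sense of \citet{Boy22}, is a function $H:\Sigma^I\to I$ for which $H(X)-H(Y)$ serves as the estimate of the shift. With $(X,X')$ as in Condition~\ref{cond:model}, the expected number of shifts that it recovers is
\[
  R_\varepsilon(H)=\sum_{v\in I}\Prob\{H(X)-H(\sigma_vX')=v\}.
\]
The simplest example is a version of the min-hash rule of \citet{Bro97}. Order the alphabet, fix a block $W\subset I$, and let $H_W(x)$ be a position at which $\max_{i\in W}x_i$ is attained. Shifting the string slides the block, and two overlapping blocks select the same position if their joint maximum lies in the overlap. Without noise, adaptive hashes are polynomially better than this rule. With noise, they gain at most a constant factor.

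\begin{proposition}\label{prop:hash}
Let $I$ be a finite abelian group. If $H$ is computed with at most $d$ adaptive queries, then
\[
  R_\varepsilon(H)\le1+(1-\varepsilon)\,d/\varepsilon^2 .
\]
If $|W|=d$ and $q\ge4d$, then $H_W$ recovers each shift $v$ with probability at least $(1-\varepsilon)\,|W\cap(W+v)|/(4d)$, and hence $R_\varepsilon(H_W)\ge(1-\varepsilon)\,d/4$.
\end{proposition}

Consider a large torus of dimension $k$ and a box of $L^k$ shifts at the origin. For fixed $k$ and $\varepsilon$, recovering each of these shifts with probability bounded away from zero requires $\Omega(L^k)$ queries. On a large alphabet, the block maximum over a box of side $2kL$ attains this order. Proposition~\ref{prop:hash} needs only the variance argument of \citet{SS10}, because a hash is decoded by an equality test. Arbitrary decoders require Theorem~\ref{theo:entropy}.

\section{Proofs and auxiliary results}
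\label{sec:proofs}

We prove Theorem~\ref{theo:entropy} first. Norms are those of $L^2(\mu)$, and $\Ent(g)=\mu(g\log g)$ for a probability density $g$ with respect to $\mu$.

Choose a real orthonormal basis $\chi_0=1,\chi_1,\dots,\chi_{q-1}$ for the uniform distribution on $\Sigma$. The products $\chi_a(y)=\prod_i\chi_{a_i}(y_i)$ form an orthonormal basis of $L^2(\mu)$. The support of $a$ is $S(a)=\{i:a_i\ne0\}$, and the degree of $\chi_a$ is $|S(a)|$. Write $h^{(j)}$ for the projection of $h$ onto the basis functions of degree $j$. The kernels $P_t=K_{1-\e^{-t}}$, with $P_0$ the identity, form a self-adjoint semigroup, and
\[
  P_th=\sum_{j\ge0}\e^{-jt}h^{(j)}.
\]

We call $F$ a \emph{$\delta$-acceptance function} if
\[
  F(y)=\Exp_T\varphi\bigl(T,T(y)\bigr)
\]
for a random tree satisfying Condition~\ref{cond:rev} and a function $\varphi$ with values in $[0,1]$. Here $T$ may carry additional random choices that are independent of the input. If $F$ is a $\delta$-acceptance function, then so is $P_tF$. Indeed, the new tree draws the resampled positions and their fresh letters in advance, and then runs $T$ on the modified string. This string has law $\mu$ if the input does, and the new tree reads only coordinates that $T$ asks for. Also, $\mu(P_tF)=\mu F$.

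The proof of the first lemma is the restriction argument from Theorem~1.8 of \citet{SS10}, and \eqref{eq:SS} is a form of their inequality.

\begin{lemma}[Homogeneous functions]\label{lem:hom}
Let $F$ be a $\delta$-acceptance function. If $h=h^{(j)}$ for some $j\ge0$, then
\begin{equation}\label{eq:square}
  \mu(Fh^2)\le(\mu F+j\delta)\,\|h\|^2 .
\end{equation}
Moreover, for $j\ge1$,
\begin{equation}\label{eq:SS}
  \|F^{(j)}\|^2\le j\delta\,\mu F .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hom}]
Inequality~\eqref{eq:square} is trivial for $j=0$, so let $j\ge1$ and $h=\sum_{|S(a)|=j}\hat h(a)\chi_a$. Let $Y$ have law $\mu$. Write $Q=Q_T(Y)$ and $\varphi=\varphi(T,T(Y))$, and let $\Gc$ be generated by $T$ and $T(Y)$. Given $\Gc$, the coordinates outside $Q$ are independent and uniform.

Substitute the values of the coordinates in $Q$ into $h$. The terms with $S(a)\cap Q=\varnothing$ are unchanged, and every other term now has degree less than $j$. Put
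\[
  B=\Exp[h(Y)^2\mid\Gc],\qquad B_0=\sum_{a:\,S(a)\cap Q=\varnothing}\hat h(a)^2 .
\]
Parseval's identity in the remaining coordinates gives
\[
  B-B_0\ge\bigl(\Exp[h(Y)\mid\Gc]\bigr)^2\ge0 .
\]
We have $B_0\le\|h\|^2=\Exp B$. A set of $j$ coordinates meets $Q$ with probability at most $j\delta$, so $\Exp[B-B_0]\le j\delta\|h\|^2$. Since $0\le\varphi\le1$ and $\Exp\varphi=\mu F$,
\[
  \mu(Fh^2)=\Exp[\varphi B]\le\Exp[\varphi B_0]+\Exp[B-B_0]\le(\mu F+j\delta)\|h\|^2 .
\]
Further, by the Cauchy--Schwarz inequality,
\[
  \{\mu(Fh)\}^2=\bigl(\Exp\bigl[\varphi\Exp[h(Y)\mid\Gc]\bigr]\bigr)^2\le\mu F\cdot j\delta\|h\|^2 .
\]
The choice $h=F^{(j)}$ gives \eqref{eq:SS}.
\end{proof}

To apply \eqref{eq:square} to a density, we need its square root to have small average degree. This follows from the standard formula for entropy dissipation; see, e.g., \citet{DS96}.

\begin{lemma}[Square roots of smoothed densities]\label{lem:root}
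Let $g$ be a probability density with respect to $\mu$, and let $\tau>0$. There is $t\in(0,\tau]$ such that $h=\sqrt{P_tg}$ satisfies
\[
  \sum_{j\ge0}j\,\|h^{(j)}\|^2\le\frac{\Ent(g)}{4\tau}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:root}]
Let $Y$ have law $\mu$, and obtain $Y^i$ from $Y$ by resampling coordinate $i$. The Dirichlet form of the semigroup is
\[
  \Ec(f_1,f_2)=\frac12\sum_{i\in I}\Exp\bigl[\{f_1(Y)-f_1(Y^i)\}\{f_2(Y)-f_2(Y^i)\}\bigr]
  =\sum_{j\ge0}j\,\mu\bigl(f_1^{(j)}f_2^{(j)}\bigr).
\]
For $t>0$ the density $g_t=P_tg$ is positive. Since $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$ for $a,b>0$,
\[
  -\frac{\mathrm d}{\mathrm dt}\Ent(g_t)=\Ec(g_t,\log g_t)\ge4\,\Ec(\sqrt{g_t},\sqrt{g_t}).
\]
Integrate over $(0,\tau]$ and use $\Ent(g_\tau)\ge0$.
\end{proof}

For $F\ge0$ and $u\ge0$, define
\[
  M_u(F)=\max\{\mu(Fg):0\le g\le\e^u,\ \mu g\le1\}.
\]
This is the mean of $F$ over its upper tail of probability $\e^{-u}$. The maximum is attained by some $g$ with $\mu g=1$. We use two further properties:
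\begin{equation}\label{eq:M}
  M_u(P_tF)\le M_u(F),\qquad\mu\{F>M_u(F)\}\le\e^{-u}.
\end{equation}
The first holds because $P_t$ is self-adjoint and preserves the constraints on $g$. If the second failed, the normalized indicator of $\{F>M_u(F)\}$ would satisfy the constraints and give a value larger than the maximum.

\begin{lemma}[One step of smoothing]\label{lem:step}
Let $F$ be a $\delta$-acceptance function with $\mu F\le\delta$. For $u\ge1$ and $\tau\in(0,1]$,
\[
  M_u(P_\tau F)\le4\delta\,(u/\tau)^2+\tfrac12M_{u+\log4}(F).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $g$ attain $M_u(P_\tau F)$, with $\mu g=1$. Then $\Ent(g)\le u$. Take $t$ and $h$ from Lemma~\ref{lem:root}, and put $\theta=\tau/u\le1$ and $\tilde F=P_{\tau-t}F$. We have
\[
  M_u(P_\tau F)=\mu(\tilde Fh^2),\qquad\|h\|=1,\qquad0\le h\le\e^{u/2},\qquad\sum_jj\|h^{(j)}\|^2\le\frac1{4\theta}.
\]
Split $h=a+b$, where $a=P_\theta h$, so that $h^2\le2a^2+2b^2$.

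By the Cauchy--Schwarz inequality, pointwise,
\[
  a^2=\Bigl(\sum_j\e^{-\theta j}h^{(j)}\Bigr)^2
  \le\frac1{1-\e^{-2\theta}}\sum_j\bigl(h^{(j)}\bigr)^2
  \le\frac3{2\theta}\sum_j\bigl(h^{(j)}\bigr)^2 .
\]
The function $\tilde F$ is a $\delta$-acceptance function with mean at most $\delta$. Hence \eqref{eq:square} yields
\begin{equation}\label{eq:a}
  \mu(\tilde Fa^2)\le\frac{3\delta}{2\theta}\Bigl(1+\frac1{4\theta}\Bigr)\le\frac{2\delta}{\theta^2}.
\end{equation}

Both $h$ and $a$ take values in $[0,\e^{u/2}]$, so $b^2\le\e^u$. Moreover,
\[
  \mu(b^2)=\sum_j(1-\e^{-\theta j})^2\|h^{(j)}\|^2\le\theta\sum_jj\|h^{(j)}\|^2\le\frac14 .
\]
Thus $4b^2$ satisfies the constraints in the definition of $M_{u+\log4}$. By \eqref{eq:M},
\begin{equation}\label{eq:b}
  \mu(\tilde Fb^2)\le\tfrac14M_{u+\log4}(\tilde F)\le\tfrac14M_{u+\log4}(F).
\end{equation}
Add \eqref{eq:a} and \eqref{eq:b} and multiply by two.
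\end{proof}

\begin{lemma}[Upper tail after noise]\label{lem:tail}
Let $F$ be a $\delta$-acceptance function with $\mu F\le\delta$. For $t\in(0,1]$,
\[
  \mu\bigl\{P_tF>1764\,\delta(\log n)^4/t^2\bigr\}\le n^{-2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $u=2\log n\ge\log4$, let $m=\lceil\log_2n\rceil\le3\log n$, and let $\tau=t/m$. For $l=0,\dots,m-1$, apply Lemma~\ref{lem:step} to $P_{(m-l-1)\tau}F$, with $u$ replaced by $u+l\log4\le(l+1)u$. Since $F\le1$ and $\sum_{l\ge0}2^{-l}(l+1)^2=12$, we obtain
\[
  M_u(P_tF)\le4\delta\,(u/\tau)^2\sum_{l=0}^{m-1}2^{-l}(l+1)^2+2^{-m}
  \le48\,\delta\,(mu/t)^2+\frac1n .
\]
As $\delta\ge1/n$, the right-hand side is at most $49\,\delta(mu/t)^2\le1764\,\delta(\log n)^4/t^2$. The claim follows from \eqref{eq:M}.
\end{proof}

Lemma~\ref{lem:tail} cannot be applied directly under $\nu$, because $\nu$ may be concentrated on the exceptional event. We therefore split the noise into two stages and modify the first stage so that its output is exactly uniform. The next lemma, proved in Appendix~\ref{app:cov}, bounds the cost of this modification on one coordinate. The symbols $K_\eta$, $P_t$ and $\Ent$ are also used for a single coordinate, whose uniform law is denoted by $\mu_0$.

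\begin{lemma}[Correction on one coordinate]\label{lem:coupling}
Let $\eta\in(0,1)$ and let $f$ be a probability density with respect to $\mu_0$. There is a Markov kernel $L_f$ on $\Sigma$ with $(f\mu_0)L_f=\mu_0$ such that $\kappa_f(x)=\KL{L_f(x,\cdot)}{K_\eta(x,\cdot)}$ satisfies
\[
  \mu_0(f\kappa_f)\le\frac2\eta\Ent(f),\qquad\max_x\kappa_f(x)\le2\log\frac1\eta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:entropy}]
Put $t=\varepsilon/2$ and define $\eta$ by $(1-\eta)\e^{-t}=1-\varepsilon$. Then $K_\varepsilon=K_\eta P_t$. Since $\e^{-t}\ge1-\varepsilon/2$ and $1-\varepsilon\le(1-\varepsilon/2)^2$, we have $\varepsilon/2\le\eta<1$.

Identify $I$ with $\{1,\dots,n\}$. Let $X$ have law $\nu$, and let $f_i$ be the conditional density of $X_i$ given $X_{<i}=(X_1,\dots,X_{i-1})$. Given $X$, draw $Z_1,\dots,Z_n$ independently, with $Z_i$ distributed as $L_{f_i}(X_i,\cdot)$. Given $(X,Z)$, draw $Y$ from $P_t(Z,\cdot)$.

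The conditional law of $Z_{<i}$ given $X$ depends only on $X_{<i}$. Given $(X_{<i},Z_{<i})$, the variable $X_i$ therefore still has density $f_i$, and $Z_i$ is uniform by Lemma~\ref{lem:coupling}. It follows that $Z$ has law $\mu$, and so does $Y$. Write $\kappa_i(X)=\kappa_{f_i}(X_i)$. By Lemma~\ref{lem:coupling} and the chain rule,
\begin{equation}\label{eq:kappa}
  \sum_i\Exp\kappa_i(X)\le\frac2\eta\sum_i\Exp\Ent(f_i)\le\frac4\varepsilon D(\nu\,\|\,\mu),
  \qquad0\le\kappa_i(X)\le\frac4\varepsilon .
\end{equation}

Let $A_x$ be the conditional law of $Y$ given $X=x$, and let $B_x=K_\varepsilon(x,\cdot)$. Both are product measures, with factors
\[
  A_{x,i}=L_{f_i}(x_i,\cdot)P_t,\qquad B_{x,i}=K_\eta(x_i,\cdot)P_t .
\]
By the data processing inequality, $D(A_{x,i}\|B_{x,i})\le\kappa_i(x)$. For a fixed tree $T$, the log-likelihood ratio of the transcript is the sum of the log-likelihood ratios of the coordinates read. The event $\{i\in Q_T(y)\}$ does not depend on $y_i$. Therefore
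\[
  \KL{A_x^T}{B_x^T}=\sum_iA_x\{i\in Q_T\}\,D(A_{x,i}\|B_{x,i})\le\sum_iA_x\{i\in Q_T\}\,\kappa_i(x).
\]
The mixtures of $A_x$ and $B_x$ with respect to $\nu$ are $\mu$ and $\nu K_\varepsilon$, respectively. Define $F_i(y)=\Exp_T\ind\{i\in Q_T(y)\}$. By joint convexity of the divergence,
\begin{equation}\label{eq:key}
  \Exp_T\KL{\mu^T}{(\nu K_\varepsilon)^T}
  \le\sum_i\Exp[\kappa_i(X)F_i(Y)]
  =\sum_i\Exp[\kappa_i(X)\,(P_tF_i)(Z)].
\end{equation}

Each $F_i$ is a $\delta$-acceptance function with $\mu F_i\le\delta$. Since $Z$ has law $\mu$, Lemma~\ref{lem:tail} shows that $(P_tF_i)(Z)\le7056\,\delta(\log n)^4/\varepsilon^2$ outside an event of probability at most $n^{-2}$. On that event we use $P_tF_i\le1$. By \eqref{eq:kappa}, the right-hand side of \eqref{eq:key} is at most
\[
  \frac{28224\,(\log n)^4}{\varepsilon^3}\,\delta\,D(\nu\,\|\,\mu)+\frac4{\varepsilon n}.
\]
The theorem follows because $1/n\le\delta$ and $C_0(\log2)^4\ge4$.
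\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
Let $E$ be the event in question. We may assume that $\mu(E)>0$. For $\nu=\mu(\,\cdot\mid E)$ we have $D(\nu\|\mu)=-\log\mu(E)$ and $(\nu K_\varepsilon)f-\mu f\ge z$. As $f$ is a function of the transcript, Pinsker's inequality gives $D(\mu^T\|(\nu K_\varepsilon)^T)\ge2z^2$ for almost every $T$. Now apply Theorem~\ref{theo:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Both assertions are preserved under averaging, so we may fix the randomness of the scheme. Let $\nu_u$ be the law of $X$ given $U=u$. Since $U$ is a function of $X$,
\[
  \sum_u\Prob(U=u)\,D(\nu_u\|\mu)=-\sum_u\Prob(U=u)\log\Prob(U=u)\le s .
\]
Let $T_u$ be the tree used by the receiver when $U=u$. Let $T_{u,v}$ be the tree that, on input $y$, runs $T_u$ on $\sigma_vy$. It reads the set $Q_{T_u}(\sigma_vy)+v$. As $\mu$ is invariant under shifts, for every $i\in I$,
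\begin{equation}\label{eq:rev}
  \frac1N\sum_{v\in\Vc}\mu\{i\in Q_{T_{u,v}}\}=\frac1N\sum_{v\in\Vc}\mu\{i-v\in Q_{T_u}\}\le\frac dN .
\end{equation}
So for each $u$, the random tree $T_{u,V}$ satisfies Condition~\ref{cond:rev} with $\delta=d/N$.

Let $\Pi_1$ be the law of $(U,V,T_U(Y))$. Let $\Pi_0$ be its law when $Y$ is replaced by a uniform string independent of $(X,V)$. The pair $(U,V)$ has the same law in both cases. Given $(U,V)=(u,v)$, the string $X'$ has law $\nu_uK_\varepsilon$. Hence, by Theorem~\ref{theo:entropy},
\[
  D(\Pi_0\|\Pi_1)=\sum_u\Prob(U=u)\,\frac1N\sum_{v\in\Vc}\KL{\mu^{T_{u,v}}}{(\nu_uK_\varepsilon)^{T_{u,v}}}\le\Delta .
\]
Part~(ii) follows from Pinsker's inequality.

Under $\Pi_0$ the output is independent of $V$, so it equals $V$ with probability $p_0\le1/N$. Let $p_1$ be the corresponding probability under $\Pi_1$. The divergence dominates the squared Hellinger distance, whence $(\sqrt{p_1}-\sqrt{p_0})^2\le\Delta$. Thus $p_1\le2p_0+2\Delta$, which gives (i).
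\end{proof}

The scheme for the upper bound places blocks in the baby-step giant-step pattern of \citet{Sha71} and compresses each block by sampling its Fourier transform.

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
Identify $\Sigma$ with the complex $q$th roots of unity, put $\rho=1-\varepsilon$, and condition on $V=v$. Let $C_1=(104/\rho)^2$. Take an integer $m$ with $2\le m\le\sqrt{n/(C_1\log n)}$ and let $b=\lceil n/m^2\rceil$. Then $C_1\log n\le b\le2n/m^2\le n/2$.

For $a,c\in\{0,\dots,m-1\}$ and a $(2b)$th root of unity $\omega$, define
\[
  \alpha_a(\omega)=\sum_{j=0}^{2b-1}X_{ab+j}\,\omega^j,\qquad
  \beta_c(\omega)=\sum_{j=0}^{b-1}Y_{j-cmb}\,\omega^j .
\]
The shared randomness consists of $r=\lceil C_2(\log n)^3\rceil$ independent uniform $(2b)$th roots of unity $\omega_1,\dots,\omega_r$, where $C_2$ depends only on $\varepsilon$ and is chosen below. The first sketch lists all $\alpha_a(\omega_l)$ and the second lists all $\beta_c(\omega_l)$, with real and imaginary parts rounded to the nearest integer. Each party reads at most $(m+1)b\le3n/m$ symbols. Each sketch has at most $C_3m(\log n)^4$ bits, where $C_3$ depends only on $\varepsilon$.

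Every $u\in\{0,\dots,n-1\}$ can be written uniquely as $u=cmb+ab+w$ with $0\le a,c<m$ and $0\le w<b$. Put
\[
  S_u(\omega)=\frac1b\re\bigl\{\alpha_a(\omega)\,\overline{\beta_c(\omega)}\,\omega^{-w}\bigr\}.
\]
The output is a maximizer over $u$ of $r^{-1}\sum_lS_u(\omega_l)$, computed from the rounded values. By orthogonality, the average of $S_u(\omega)$ over all $2b$ roots of unity is
\begin{equation}\label{eq:corr}
  \bar S_u=\frac1b\sum_{j=0}^{b-1}\re\bigl\{X_{ab+w+j}\,\overline{X'_{ab+w+j+v-u}}\bigr\}.
\end{equation}

The summands in \eqref{eq:corr} lie in $[-1,1]$. For $u=v$, they are independent with mean $\rho$. For $u\ne v$, they have mean zero, and each shares a position with at most two others. They can then be split into three classes, each consisting of independent variables. Hoeffding's lemma, combined with H\"older's inequality over the classes, gives in both cases
\begin{equation}\label{eq:err1}
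  \Prob\bigl(|\bar S_u-\rho\ind\{u=v\}|>\rho/8\bigr)\le2\exp(-b\rho^2/384)\le2n^{-3}.
\end{equation}

There are $4mb\le4n$ numbers $\alpha_a(\omega)$ and $\beta_c(\omega)$. By Hoeffding's inequality for their real and imaginary parts, all of them have modulus at most $6\sqrt{b\log n}$, outside an event of probability at most $16n^{-3}$. Condition on strings for which these bounds hold. Then $|S_u(\omega)|\le36\log n$. For sufficiently large $C_2$, Hoeffding's inequality for the random frequencies gives
\begin{equation}\label{eq:err2}
  \Prob\Bigl(\Bigl|\frac1r\sum_{l=1}^rS_u(\omega_l)-\bar S_u\Bigr|>\rho/8\Bigm|X,Y\Bigr)\le2n^{-3}.
\end{equation}
Rounding changes each $S_u(\omega_l)$ by at most $13\sqrt{(\log n)/b}\le\rho/8$.

Take a union bound over $u$ in \eqref{eq:err1} and \eqref{eq:err2}. For $n\ge8$, with probability at least $1-16n^{-3}-4n^{-2}\ge1-1/n$, every computed statistic is within $3\rho/8$ of $\rho\ind\{u=v\}$. The output is then $v$. Finally, choose
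\[
  m=\Bigl\lfloor\min\Bigl\{\frac s{C_3(\log n)^4},\sqrt{\frac n{C_1\log n}}\Bigr\}\Bigr\rfloor .
\]
If $C_\varepsilon$ is large enough, then $m\ge2$ and $3n/m$ satisfies the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
In view of Theorems~\ref{theo:lower} and~\ref{theo:upper}, only the birthday bound remains. Fix the randomness of a sketching scheme, and let $Q$ be the set read by the first party. Obtain $\tilde X$ from $X'$ by resampling the coordinates in $Q$. Then $\tilde Y=\sigma_V\tilde X$, the shift $V$ and the first transcript are independent. With $\tilde Y$ in place of $Y$, the scheme therefore succeeds with probability at most $1/n$. The second party has the same transcript on $Y$ and on $\tilde Y$ unless, on $\tilde Y$, it reads a position in $Q-V$. By independence, this has probability at most $d^2/n$. Hence $(d^2+1)/n\ge2/3$.
\end{proof}

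\begin{proof}[Proof of Corollary~\ref{cor:edit}]
Let $k=n/(100A)$. Use Condition~\ref{cond:model} with $q=2$, $I=\Z_n$, $\Vc=\{0,\dots,\lfloor k/4\rfloor\}$ and $\varepsilon=k/(40n)$. A cyclic shift by $v$ costs at most $2v\le k/2$ edits. By Markov's inequality, more than $k/2$ coordinates are resampled with probability at most $1/20$. So the scheme accepts $(X,Y)$ with probability at least $\frac23\cdot\frac{19}{20}$.

Now let $j=\lfloor n/100\rfloor$. A string within edit distance $j$ of $X$ can be described by a word of length $2n$ over the five instructions copy, flip, delete, insert $0$ and insert $1$, in which at most $j$ instructions differ from copy; surplus copy instructions at the end are ignored. The number of such words is at most $(8\e n/j)^j\le(800\e)^{n/100}\le2^{n/8}$. For independent uniform strings, the scheme therefore accepts with probability at most $\frac13+2^{-7n/8}\le\frac13+\frac1{20}$.

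The two acceptance probabilities differ by at least $1/4$. Theorem~\ref{theo:lower}(ii) gives $\Delta\ge1/8$. Substitute $N\ge n/(400A)$ and $\varepsilon=1/(4000A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hash}]
Let $J(x)$ be the number of $v\in I$ with $H(\sigma_vx)=-v$. The law of $(X,X')$ is invariant under simultaneous shifts. Hence $\mu J=1$ and
\[
  \Exp[J(X)J(X')]=\sum_{w,v\in I}\Prob\{H(X)=-w,\ H(\sigma_vX')=-w-v\}=R_\varepsilon(H).
\]
As in \eqref{eq:rev}, the function $J/n$ is a $(d/n)$-acceptance function. Its mean is $1/n$, so \eqref{eq:SS} gives $\|J^{(j)}\|^2\le jd$ for $j\ge1$. Consequently,
\[
  R_\varepsilon(H)=\sum_{j\ge0}(1-\varepsilon)^j\|J^{(j)}\|^2\le1+d\sum_{j\ge1}j(1-\varepsilon)^j=1+\frac{(1-\varepsilon)d}{\varepsilon^2}.
\]

For the second assertion, fix $v$ and $i\in W\cap(W+v)$. The hash $H_W$ recovers $v$ if coordinate $i$ is not resampled and $X_i$ is strictly larger than all $X_l$ with $l\in W\setminus\{i\}$ and all $X'_l$ with $l\in(W+v)\setminus\{i\}$. Given the set of resampled coordinates, this compares $M\le2d$ independent uniform letters. A specified one of them is the strict maximum with probability
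\[
  \frac1q\sum_{a=0}^{q-1}(a/q)^{M-1}\ge\frac1M-\frac1q\ge\frac1{4d}.
\]
The events for different $i$ are disjoint, which proves the bound for $v$. To conclude, use $\sum_v|W\cap(W+v)|=d^2$.
\end{proof}

\appendix

\section{Divergence calculations on a single coordinate}
\label{app:coupling}

The kernel $K_\eta$ keeps its input with probability $1-\eta$ and otherwise draws a uniform letter. The corrected kernel discards over-represented letters more often, and its replacement favours under-represented letters.

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Put
\[
  b(x)=1-\frac{1-\eta}{f(x)\vee1},\qquad
  B=\mu_0(fb)=1-(1-\eta)\,\mu_0(f\wedge1),\qquad
  \lambda=\frac{1-(1-\eta)(f\wedge1)}B .
\]
Then $b(x)$ and $B$ lie in $[\eta,1]$, and $\lambda$ is a probability density with $\lambda\le1/\eta$. The kernel $L_f$ keeps $x$ with probability $1-b(x)$ and otherwise draws a letter from $\lambda\mu_0$. If the input has density $f$, then the output has density
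\[
  f(1-b)+B\lambda=(1-\eta)(f\wedge1)+B\lambda=1 .
\]

Recording whether the input was kept can only increase the divergence. Therefore
\begin{equation}\label{eq:split}
  \kappa_f(x)\le\operatorname{kl}\bigl(b(x),\eta\bigr)+b(x)\Ent(\lambda),
\end{equation}
where $\operatorname{kl}(b,\eta)=b\log(b/\eta)+(1-b)\log\{(1-b)/(1-\eta)\}$. Since $b(x)\ge\eta$ and $\lambda\le1/\eta$, each term on the right of \eqref{eq:split} is at most $\log(1/\eta)$. This proves the uniform bound.

For the mean, bound each divergence in \eqref{eq:split} by the corresponding chi-square divergence. First,
\[
  f\operatorname{kl}(b,\eta)\le f\,\frac{(b-\eta)^2}{\eta(1-\eta)}\le\frac1\eta\,\frac{(f-1)_+^2}{f\vee1}.
\]
Second, $B\lambda=\eta+(1-\eta)(1-f)_+$, so that
\[
  \mu_0(fb)\Ent(\lambda)\le B\Var_{\mu_0}(\lambda)\le\frac1B\,\mu_0\bigl\{(1-f)_+^2\bigr\}\le\frac1\eta\,\mu_0\bigl\{(1-f)_+^2\bigr\}.
\]
Together, these estimates give
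\[
  \mu_0(f\kappa_f)\le\frac1\eta\,\mu_0\Bigl\{\frac{(f-1)^2}{f\vee1}\Bigr\}.
\]
By Taylor's formula, $z\log z-z+1\ge(z-1)^2/\{2(z\vee1)\}$ for $z\ge0$. As $\mu_0f=1$, the right-hand side of the last display is at most $(2/\eta)\Ent(f)$.
\end{proof}

\end{document}
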